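\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[a4paper]{geometry}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calU}{\mathcal U}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fs}{\mathfrak s}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
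\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}

\begin{document}

\title[Anderson's orthogonality catastrophe]{The exact exponent in Anderson's orthogonality catastrophe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the ground states of an ideal Fermi gas in a container $L\Omega\subset\bbR^d$ with and without a compactly supported potential $V$. For $V\geq0$ we show that their squared overlap is $L^{-\kappa\zeta(E)+o(1)}$ as $L\to\infty$, in measure on the set of Fermi energies $E$ that no eigenvalue crosses when $V$ is switched on. Here $\pi^2\zeta(E)$ is the sum of the squared scattering phases. The factor $\kappa$ depends on the container: it is $1$ for a ball, $2$ for a cube and $d$ for almost every rectangular box. For $V$ of any sign we find the asymptotic distribution of the angles between the two Fermi seas, with no restriction on crossings. In particular, the upper bound of Gebert, K\"uttler, M\"uller and Otte is not sharp for cubes or generic boxes in dimension $d\geq2$, however weak the potential.
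\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $\Omega\subset\bbR^d$ be a bounded domain containing the origin, and let $V$ be a real, bounded, compactly supported function. Let $H_L=-\Delta$ in $L^2(L\Omega)$ with the Dirichlet condition, and let $\wt H_L=H_L+V$. We list their eigenvalues $\lambda_j$, $\wt\lambda_j$ in non-decreasing order, with orthonormal eigenfunctions $\varphi_j$, $\wt\varphi_j$. Given a Fermi energy $E>0$, put $N=\#\{j:\lambda_j<E\}$. The ground states of $N$ non-interacting fermions are Slater determinants, and their squared overlap is
$$
\calD_L(E)=\bigl\lvert\det\{\jap{\varphi_j,\wt\varphi_k}\}_{j,k=1}^N\bigr\rvert^2 .
$$
Anderson \cite{An1,An2}, working in a spherically symmetric setting, discovered that this quantity decays like a power of the size of the system. The phenomenon is known as the orthogonality catastrophe.

The strongest general result known to us is due to Gebert, K\"uttler, M\"uller and Otte \cite{GKMO}, who improved on \cite{GKM}. Let $S(E)$ be the scattering matrix of the pair $-\Delta$, $-\Delta+V$ in $L^2(\bbR^d)$, and write its eigenvalues as $e^{2i\delta_j(E)}$ with $\abs{\delta_j}\leq\pi/2$. For $V\geq0$ and almost all $E$, along suitable subsequences of lengths,
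\begin{equation}
\calD_L(E)\leq L^{-\gamma(E)+o(1)},\qquad \gamma(E)=\pi^{-2}\sum_j\delta_j(E)^2 .
\label{a1}
\end{equation}
(A background potential is allowed in \cite{GKMO}; we do not consider one.) The exact exponent was left open. To our knowledge it has been found only in solvable models: a point interaction at the centre of a ball \cite{Ge} and a one-dimensional magnetic model \cite{KnOS}. For weak potentials in dimension one, \cite{KOS} gives two-sided bounds with different exponents. We know of no lower bound for a box in dimension $d\geq2$.

Here we determine the exponent, and find that it depends on the shape of $\Omega$. We follow the scheme by which Pushnitski and Yafaev \cite{PY} obtained eigenvalue asymptotics for Hankel operators. One builds a model operator which the Mellin transform turns into a pseudodifferential operator ($\Psi$DO), applies the Weyl formula to it, and shows that the remainder is negligible. The tools needed in the present problem are:
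\begin{enumerate}[(i)]
\item a factorization of products of spectral projections through Hankel operators, due to Pushnitski \cite{Pu} and used by Frank and Pushnitski \cite{FP} in an infinite volume version of the problem;
\item the Weyl formula for the $\Psi$DO corresponding to the model operator;
\item Hilbert--Schmidt estimates of the remainder.
\end{enumerate}
Two steps are new. First, we show that in a box the model remains accurate down to the level spacing, far below the energy scale $1/L$ behind \eqref{a1}. Secondly, we obtain lower bounds beyond weak coupling by analytic continuation in the coupling constant.

\subsection{Repulsive potentials}
By a box we mean a product of intervals, of lengths $w_1,\dots,w_d$, with the origin anywhere in its interior. We consider three classes of containers:
\begin{enumerate}[(a)]
\item $\Omega$ is a ball centred at the origin, or an interval if $d=1$; put $\kappa=1$.
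\item $d\geq2$ and $\Omega$ is a box with all $w_i^2/w_j^2$ rational (for example, a cube), or $d=2$ and $\Omega$ is any rectangle; put $\kappa=2$.
\item $d\geq2$ and $\Omega$ is a box with $(w_1,\dots,w_d)$ outside a certain Lebesgue null set, which does not depend on $V$; put $\kappa=d$.
\end{enumerate}
Fix a compact interval $I\subset(0,\infty)$. \emph{From now on, $o(1)$ denotes a function of $E$ and $L$ that tends to zero in measure on $I$ as $L\to\infty$.} Every sequence of lengths then has a subsequence along which it tends to zero for almost all $E$, as in \eqref{a1}.

For $V\geq0$, write the eigenvalues of $S(E)$ as $e^{-2i\theta_j(E)}$ with $0\leq\theta_j<\pi$, and put
$$
\zeta(E)=\pi^{-2}\sum_j\theta_j(E)^2,\qquad
\calB_L=\{E:\ \lambda_j<E\leq\wt\lambda_j\text{ for some }j\}.
$$
Thus $\zeta=\gamma$ when all $\theta_j\leq\pi/2$. The set $\calB_L$ consists of the Fermi energies crossed by an eigenvalue.

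\begin{theorem}\label{thm.a1}
Let $\Omega$ and $\kappa$ be as in {\rm(a), (b)} or {\rm(c)}, and let $V\geq0$. Then
\begin{equation}
\calD_L(E)=L^{-\kappa\zeta(E)+o(1)},\qquad E\in I\setminus\calB_L .
\label{a2}
\end{equation}
\end{theorem}

Neither symmetry nor smallness of $V$ is assumed.

\subsection{Discussion}
(1) Gebert \cite{Ge} observed that \eqref{a1} is not sharp for an attractive point interaction, because its phase exceeds $\pi/2$. The same effect accounts for the difference between $\zeta$ and $\gamma$. The factor $\kappa$ has a different origin and is present at arbitrarily weak coupling.

(2) Heuristically, $L^{-\kappa}$ is the spacing of the distinct eigenvalues that feel the potential. In a ball only small angular momenta count. In a cube the eigenvalues are multiples of a constant times $L^{-2}$. In a generic box the spacing is of order $1/N$, and \eqref{a2} reads $\calD_L=N^{-\zeta+o(1)}$. The level spacing is also the infrared cut-off in the physics literature on mesoscopic systems, see \cite{HUB}.

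(3) Let $\wt N=\#\{j:\wt\lambda_j<E\}$, so that $N-\wt N\geq1$ on $\calB_L$. The measures $(N-\wt N)dE$ converge vaguely to $\xi(E)dE$, where $\xi$ is the spectral shift function. This is proved for cubes in \cite{HM}; in all our cases the Laplace transforms converge by the Feynman--Kac formula and monotone convergence. Hence
$$
\limsup_{L\to\infty}\meas(I\cap\calB_L)\leq\int_I\xi(E)\,dE .
$$
So Theorem~\ref{thm.a1} covers a positive proportion of Fermi energies wherever $\xi<1$, and nearly all of them for weak potentials.

(4) We do not determine the asymptotics of $\calD_L$ on $\calB_L$. There we prove only the upper bound \eqref{a4} below. Some restriction of this kind is to be expected. If $\Omega$ and $V$ share a symmetry and two levels of different symmetry types are exchanged at the Fermi energy, then the overlap is exactly zero.

\subsection{Potentials of arbitrary sign}
Let $P$ and $Q$ be the orthogonal projections onto the spans of $\varphi_1,\dots,\varphi_N$ and of $\wt\varphi_1,\dots,\wt\varphi_N$. Then
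\begin{equation}
\calD_L(E)=\det\bigl(1-P(1-Q)P\bigr).
\label{a3}
\end{equation}
The trace of $P(1-Q)P$, the expected number of particle--hole pairs, is called the Anderson integral. It was bounded from below in \cite{GKM}, and its asymptotics for $d=1$ was found in \cite{KOS}.

\begin{theorem}\label{thm.a2}
Let $\Omega$ and $\kappa$ be as in {\rm(a), (b)} or {\rm(c)}, and let $V$ be of any sign. Then, for $E\in I$,
$$
\Tr P(1-Q)P=\Bigl(\frac{\kappa}{\pi^2}\sum_j\sin^2\delta_j(E)+o(1)\Bigr)\log L
$$
and
\begin{equation}
\calD_L(E)\leq L^{-\kappa\gamma(E)+o(1)} .
\label{a4}
\end{equation}
Equality holds in \eqref{a4} outside a set of measure at most $C\norm{V}_{L^1}$, where $C$ depends only on $d$, $I$ and an upper bound for $\norm{V}_{L^\infty}$.
\end{theorem}

Thus in cases (b) and (c) the exponent in \eqref{a1} can be at least doubled, for every potential. The first formula is a special case of the Weyl law stated in Theorem~\ref{thm.c1}.

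\subsection{The structure of the paper}
Section~\ref{sec.b} gathers the tools. In Sections~\ref{sec.c} and \ref{sec.d} we prove Theorems~\ref{thm.a2} and \ref{thm.a1}, in this order, under two conditions on $H_L$. These conditions are checked for balls and boxes in Section~\ref{sec.e}. An estimate of theta sums is left to the Appendix.

\section{Preliminaries}\label{sec.b}

We write $s_n(\cdot)$ for singular values and $\norm{\cdot}_p$ for Schatten norms. Inner products are linear in the first argument. Constants $C$, $c$ never depend on $L$ or $E\in I$. For each $L$ we discard the finitely many $E\in I$ that are eigenvalues of $H_L$ or $\wt H_L$. We denote by $\wt P$ the spectral projection of $\wt H_L$ onto $(-\infty,E)$.

\subsection{Reduction to $\Psi$DO and Weyl asymptotics}
Let $\calC_T$ be the operator in $L^2(1,T)$ with kernel $(t+t')^{-1}$. The substitution $t=e^y$ turns it into convolution with $(2\cosh(y/2))^{-1}$ on $(0,\log T)$. The Fourier transform of this function is $\fb(x)^2=\pi/\cosh(\pi x)$. Hence the non-zero part of $\calC_T$ is unitarily equivalent to that of the $\Psi$DO
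$$
\fb(X)\,\fs_T(D)\,\fb(X)\quad\text{in }L^2(\bbR),
$$
where $X$ is multiplication by $x$, $D=-i\,d/dx$, and $\fs_T$ is the indicator function of $(0,\log T)$. This is the normal form used in \cite[Section~2.1]{PY}, which goes back to Widom \cite{Wi}. In particular $0\leq\calC_T\leq\pi$, also for $T=\infty$, and $\Tr\calC_T=\frac12\log T$. The Weyl formula for this operator is classical.

\begin{theorem}\cite{KMS}\label{thm.b1}
If $\phi(\lambda)/\lambda$ is continuous on $[0,\pi]$, then
$$
\lim_{T\to\infty}\frac{\Tr\phi(\calC_T)}{\log T}=\frac1{2\pi}\int_\bbR\phi(\fb(x)^2)\,dx .
$$
\end{theorem}

\subsection{The scattering matrix}
Write $V=JW^2$, where $W=\abs V^{1/2}$ and $J(x)=\pm1$. Put $g_L(z)=W(H_L-z)^{-1}W$, and define $\wt g_L$, $g$, $\wt g$ in the same way from $\wt H_L$, $-\Delta$, $-\Delta+V$. The resolvent identity gives
\begin{equation}
J\wt g_L(z)J=J-(J+g_L(z))^{-1},\qquad J\wt g(z)J=J-(J+g(z))^{-1}.
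\label{b1}
\end{equation}
We use the following standard facts, see \cite{Ya}. The function $g$ is norm continuous from $\Im z>0$ up to the positive half-axis. The operator $J+g(E+i0)$ has a bounded inverse $\mathcal T$ for every $E>0$. Moreover,
\begin{equation}
F:=\pi^{-1}\Im g(E+i0)=\calZ^*\calZ,\qquad S(E)=1-2\pi i\,\calZ\mathcal T\calZ^*,
\label{b2}
\end{equation}
where $\calZ:L^2(\bbR^d)\to L^2(\mathbb S^{d-1})$ is Hilbert--Schmidt, uniformly for $E\in I$.

Put $\wt F=\pi^{-1}\Im\wt g(E+i0)$. By \eqref{b1}, $J\wt FJ=\mathcal T^*F\mathcal T$. Hence $\norm F_1$ and $\norm{\wt F}_1$ are bounded on $I$, and $(S-1)^*(S-1)=4\pi^2\calZ J\wt FJ\calZ^*$. Therefore,\begin{equation}
\text{up to zeros, the singular values of }\wt F^{1/2}JF^{1/2}\text{ are }\pi^{-1}\abs{\sin\delta_j(E)} .
\label{b3}
\end{equation}

\subsection{Spectral estimates}
We need Mirsky's inequality and, for $A,B\geq0$, the inequality of Birman, Koplienko and Solomyak (see \cite{Ando}):
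\begin{equation}
\sum_n\abs{s_n(A)-s_n(B)}^2\leq\norm{A-B}_2^2,\qquad
\norm{A^{1/2}-B^{1/2}}_4^2\leq\norm{A-B}_2 .
\label{b4}
\end{equation}
The first of them holds for arbitrary compact operators. Since $H_L$ has $O(L^d)$ eigenvalues in any bounded interval,
\begin{equation}
\min_j\abs{\lambda_j-E}\geq L^{-d-1}\quad\text{for $E\in I$ outside a set of measure }O(1/L).
\label{b5}
\end{equation}
Let $N(E;A)$ be the number of eigenvalues of $A$ in $(-\infty,E)$.

\begin{lemma}\label{lma.b2}
The following statements hold with $C$ depending only on $d$, $I$ and an upper bound for $\norm V_{L^\infty}$.
\begin{enumerate}[\rm(i)]
\item $\norm{VP}_2^2+\norm{V\wt P}_2^2\leq C\norm V_{L^1}$.
\item For $-1\leq s\leq s'\leq2$,
$$
\int_I\bigl(N(E;H_L+s\abs V)-N(E;H_L+s'\abs V)\bigr)dE\leq C(s'-s)\norm V_{L^1}.
$$
\item There is a function $M_L$ on $I$ with $\meas\{M_L>\Lambda\}\leq C\norm V_{L^1}/\Lambda$ for all $\Lambda>0$, such that for $A=H_L-E$ and for $A=\wt H_L-E$,
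\begin{align*}
\Tr W\mathbf 1_{[-r,r]}(A)W&\leq M_L(E)\,r, && 0<r\leq1,\\
\Tr We^{-t\abs A}W&\leq M_L(E)/t, && t\geq2 .
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
For bounded real $U$, the kernel of $e^{-(H_L+U)}$ is at most $e^{\norm U_{L^\infty}}$ by the Feynman--Kac formula. Since $P\leq e^{E-H_L}$ and $\wt P\leq e^{E-\wt H_L}$, this gives (i). It also gives (ii), because $\int N(E;A)e^{-E}dE=\Tr e^{-A}$ and
$$
-\frac d{ds}\Tr e^{-(H_L+s\abs V)}=\Tr\abs Ve^{-(H_L+s\abs V)} .
$$
For (iii), let $\mu$ be the measure with masses $e^{-\lambda_j}\norm{W\varphi_j}^2$ at $\lambda_j$ and $e^{-\wt\lambda_j}\norm{W\wt\varphi_j}^2$ at $\wt\lambda_j$. Its total mass is at most $C\norm V_{L^1}$. The Hardy--Littlewood inequality applies to $\mu^*(E)=\sup_{r>0}\mu([E-r,E+r])/r$. The two traces are bounded, respectively, by $e^{E+1}\mu^*(E)r$ and by
$$
e^E\int e^{-(t-1)\abs{\lambda-E}}d\mu(\lambda)\leq e^E\mu^*(E)/(t-1).
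$$
So we can take $M_L=2e^{E+1}\mu^*$.
\end{proof}

\section{Potentials of arbitrary sign}\label{sec.c}

\subsection{Statement of the main result}
Let $\kappa>0$. The container enters only through two conditions. The first says that above the energy scale $L^{-\kappa}$ the potential does not see the walls. The second says that there is no relevant structure below this scale.
\begin{enumerate}
\item[(A)] For all $0<\beta<\kappa$ and all $z$ with $\Im z>0$,
$$
\norm{g_L(E+L^{-\beta}z)-g(E+i0)}=o(1).
$$
\item[(B)] For some choice of the basis $\varphi_j$ and every $\eta>0$, the eigenvalues $\lambda_j\leq\sup I$ with $\norm{W\varphi_j}>L^{-2d-2}$ take $O(L^{\kappa+\eta})$ distinct values.
\end{enumerate}
In Section~\ref{sec.e} we verify (A) and (B) in cases (a), (b) and (c).

\begin{theorem}\label{thm.c1}
Assume {\rm(A)} and {\rm(B)}. Let $f$ be a Lipschitz function on $[0,1]$ with $f(0)=0$. Then
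\begin{equation}
\frac{\Tr f\bigl(P(1-Q)P\bigr)}{\log L}=\frac\kappa{2\pi}\sum_j\int_\bbR f\Bigl(\frac{\sin^2\delta_j(E)}{\cosh^2(\pi x)}\Bigr)dx+o(1).
\label{c1}
\end{equation}
\end{theorem}

The plan is as follows. We express the singular values of $(1-\wt P)P$ through two Hankel operators whose kernels are Laplace transforms of local spectral measures. Replacing these measures by $F\,d\lambda$ and $\wt F\,d\lambda$ gives the model operator, to which Theorem~\ref{thm.b1} applies. Condition (A) controls the error of this replacement.

\subsection{The model operator}
For $0\leq t_1<t_2\leq\infty$ put
$$
G(t_1,t_2)=\int_{t_1}^{t_2}e^{-t(\wt H_L-E)}(1-\wt P)\,V\,Pe^{t(H_L-E)}\,dt .
$$
Since $\jap{V\varphi_j,\wt\varphi_k}=(\wt\lambda_k-\lambda_j)\jap{\varphi_j,\wt\varphi_k}$, we have $G(0,\infty)=(1-\wt P)P$. Let $\Gamma$ and $\wt\Gamma$ be the operators in $L^2((1,T);L^2(\bbR^d))$ with kernels $K(t+t')$ and $\wt K(t+t')$, where
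$$
K(t)=We^{t(H_L-E)}PW,\qquad \wt K(t)=We^{-t(\wt H_L-E)}(1-\wt P)W .
$$

\begin{lemma}\label{lma.c2}
For $1<T\leq\infty$, the operators $G(1,T)$ and $\wt\Gamma^{1/2}J\Gamma^{1/2}$ have the same non-zero singular values. Moreover, $\norm{G(0,1)}_2\leq\norm{VP}_2$. Under condition {\rm(B)} there are numbers $T_L$ with $\log T_L/\log L\to\kappa$ such that $\norm{G(T_L,\infty)}_2=o(1)$.
\end{lemma}

\begin{proof}
Put $(Zu)(t)=We^{t(H_L-E)}Pu$ and $(\wt Zu)(t)=We^{-t(\wt H_L-E)}(1-\wt P)u$ for $1<t<T$. Then $G(1,T)=\wt Z^*JZ$, $ZZ^*=\Gamma$ and $\wt Z\wt Z^*=\wt\Gamma$. The first claim follows from the polar decompositions of $Z^*$ and $\wt Z^*$. The second is immediate.

Let $T=L^{\kappa+\eta}$. For $E$ outside a set of measure tending to zero, \eqref{b5} holds and the eigenvalues described in (B) are at distance at least $L^{-\kappa-\eta/2}$ from $E$. For such $E$,
$$
\norm{G(T,\infty)}_2\leq\norm W\sum_{\lambda_j<E}\norm{W\varphi_j}\frac{e^{-T(E-\lambda_j)}}{E-\lambda_j}
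\leq CL^{2d+1}\bigl(e^{-L^{\eta/2}}+L^{-2d-2}\bigr)\to0 .
$$
It remains to let $\eta=\eta_L$ tend to zero sufficiently slowly.
\end{proof}

Take $T=T_L$ and define
$$
\Gamma_*=\calC_T\otimes F,\qquad \wt\Gamma_*=\calC_T\otimes\wt F,\qquad
G_*=\wt\Gamma_*^{1/2}J\Gamma_*^{1/2}=\calC_T\otimes\wt F^{1/2}JF^{1/2}.
$$
The model operator is $G_*$.

\begin{lemma}\label{lma.c3}
We have $\norm{G_*}\leq1$ and $\norm{\Gamma_*}_2^2+\norm{\wt\Gamma_*}_2^2+\norm{G_*}_2^2\leq C\log L$. Formula \eqref{c1} holds with $G_*^*G_*$ in place of $P(1-Q)P$.
\end{lemma}

\begin{proof}
The bounds follow from $\norm{\calC_T}\leq\pi$, $\norm{\calC_T}_2^2\leq\frac\pi2\log T$ and \eqref{b3}. Also by \eqref{b3},
$$
\Tr f(G_*^*G_*)=\sum_j\Tr f\bigl(\pi^{-2}\sin^2\delta_j\,\calC_T^2\bigr).
$$
Theorem~\ref{thm.b1} applies to each term. The $j$th term is at most $C\sin^2\delta_j\log T$ in absolute value, so we can pass to the limit under the sum for each $E$.
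\end{proof}

\subsection{Laplace transforms of local spectral measures}

\begin{lemma}\label{lma.c4}
Assume {\rm(A)}. If $0<\beta<\kappa$ and $t=L^\beta$, then
$$
\norm{tK(t)-F}+\norm{t\wt K(t)-\wt F}=o(1).
$$
\end{lemma}

\begin{proof}
Every sequence of lengths has a subsequence along which, for almost all $E$, the convergence in (A) holds for all $z$ in a countable dense subset of the upper half-plane. Fix such an $E$. By \eqref{b1}, also $\wt g_L(E+z/t)\to\wt g(E+i0)$ in norm.

Consider the positive operator valued measure $\Sigma(\Delta)=t\,W\mathbf 1_\Delta\bigl(t(\wt H_L-E)\bigr)W$. We have just seen that
\begin{equation}
\int\phi\,d\Sigma\to\wt F\int\phi(y)\,dy\quad\text{in norm}
\label{c2}
\end{equation}
for the Poisson kernels $\phi(y)=\Im(y-z)^{-1}$, and hence for their real linear combinations. After multiplication by $1+y^2$, these combinations are dense in the real space $C(\bbR\cup\{\infty\})$. Indeed, a measure on the circle with zero Poisson integral is zero.

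Consequently $\phi(y)=e^{-y}\mathbf 1_{y>0}$ lies between two such combinations $\phi_-\leq\phi_+$ with $\int(\phi_+-\phi_-)dy$ as small as we wish. By positivity of $\Sigma$, \eqref{c2} holds for this $\phi$ too. This says that $t\wt K(t)\to\wt F$. For $K$, use $H_L$ and $\phi(y)=e^y\mathbf 1_{y<0}$.
\end{proof}

\begin{lemma}\label{lma.c5}
Assume {\rm(A)}. Then $\norm{\Gamma-\Gamma_*}_2^2+\norm{\wt\Gamma-\wt\Gamma_*}_2^2=o(1)\log L$.
\end{lemma}

\begin{proof}
With the substitution $t=L^\beta$,
$$
\frac{\norm{\Gamma-\Gamma_*}_2^2}{\log L}\leq\frac1{\log L}\int_2^{2T}\norm{tK(t)-F}_2^2\,\frac{dt}t
=\int_{\log2/\log L}^{\log(2T)/\log L}\norm{L^\beta K(L^\beta)-F}_2^2\,d\beta .
$$
On the set $\{M_L\leq\Lambda\}$ we have $\norm{tK(t)-F}_1\leq\Lambda+C$ by Lemma~\ref{lma.b2}(iii). Since $\norm A_2^2\leq\norm A\norm A_1$, the integrand is bounded on this set, and it tends to zero in measure for each $\beta\in(0,\kappa)$ by Lemma~\ref{lma.c4}. The upper limit of integration tends to $\kappa$. By bounded convergence, the integral of the right side over $\{M_L\leq\Lambda\}$ tends to zero. The rest of $I$ has measure at most $C/\Lambda$, and $\Lambda$ is arbitrary. The same argument applies to $\wt\Gamma$.
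\end{proof}

\subsection{Proof of Theorem~\ref{thm.c1}}
By H\"older's inequality, \eqref{b4} and Lemmas~\ref{lma.c3} and \ref{lma.c5},
\begin{align*}
\norm{\wt\Gamma^{1/2}J\Gamma^{1/2}-G_*}_2
&\leq\norm{\wt\Gamma-\wt\Gamma_*}_2^{1/2}\norm\Gamma_2^{1/2}+\norm{\wt\Gamma_*}_2^{1/2}\norm{\Gamma-\Gamma_*}_2^{1/2}\\
&=o(1)(\log L)^{1/2}.
\end{align*}
Next, $\norm{Q-\wt P}_2^2=\abs{N-\wt N}$. This function is bounded in $L^1(I)$ by Lemma~\ref{lma.b2}(ii) with $s=-1$, $s'=1$. Together with Lemmas~\ref{lma.c2} and \ref{lma.b2}(i), this gives
$$
\norm{(1-Q)P-G(1,T)}_2=o(1)(\log L)^{1/2}.
$$
Put $s_n=s_n((1-Q)P)$ and $\sigma_n=s_n(G_*)$. Mirsky's inequality, used twice, yields $\sum(s_n-\sigma_n)^2=o(1)\log L$. Since $\sum\sigma_n^2\leq C\log L$, the Cauchy--Schwarz inequality gives
$$
\sum_n\abs{f(s_n^2)-f(\sigma_n^2)}\leq C\sum_n\abs{s_n-\sigma_n}(s_n+\sigma_n)=o(1)\log L .
$$
Now apply Lemma~\ref{lma.c3}. \qed

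\subsection{Proof of Theorem~\ref{thm.a2} under conditions (A) and (B)}\label{sec.c5}
We have $\int_\bbR\cosh^{-2n}(\pi x)\,dx=4^n/\bigl(\pi n\binom{2n}n\bigr)$. So $f(s)=s$ gives the formula for the Anderson integral. Comparing with the Taylor series of $\arcsin^2$, we also find
\begin{equation}
-\frac1{2\pi}\int_\bbR\log\Bigl(1-\frac{\sin^2\delta}{\cosh^2(\pi x)}\Bigr)dx=\frac{\delta^2}{\pi^2},\qquad\abs\delta\leq\pi/2 .
\label{c3}
\end{equation}
For $0<\rho<1$ let $f_\rho(s)=-\log(1-\min\{s,\rho\})$. By \eqref{a3},
$$
-\log\calD_L\geq\Tr f_\rho(P(1-Q)P).
$$
Apply Theorem~\ref{thm.c1} and let $\rho\to1$. Monotone convergence and \eqref{c3} give \eqref{a4}.

If $\norm{P-Q}\leq1/2$, the last inequality is an equality for $\rho=1/4$. The main term in \eqref{c1} for $f=f_{1/4}$ is at most $\kappa\gamma(E)$. Combined with \eqref{a4}, this shows that
\begin{equation}
\calD_L(E)=L^{-\kappa\gamma(E)+o(1)}\quad\text{on the set }\{E\in I:\norm{P-Q}\leq1/2\}.
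\label{c4}
\end{equation}

It remains to estimate the size of this set. Take $T=\infty$. By Lemma~\ref{lma.b2}(iii), the norms of the kernels of $\Gamma$ and $\wt\Gamma$ are at most $M_L/(t+t')$. Hence $\norm\Gamma,\norm{\wt\Gamma}\leq\pi M_L$. By Lemma~\ref{lma.c2}, and by the same argument with $H_L$ and $\wt H_L$ interchanged,
$$
\norm{P-\wt P}=\max\{\norm{(1-\wt P)P},\norm{(1-P)\wt P}\}\leq C\norm V_{L^1}^{1/2}+\pi M_L(E).
$$
If the first term exceeds $1/4$, the last assertion of the theorem is trivial after enlarging its constant. Otherwise $\norm{P-\wt P}\leq1/2$ outside the set $\{M_L>1/(4\pi)\}$, whose measure is at most $C\norm V_{L^1}$. Outside this set $P$ and $\wt P$ have equal ranks, so $Q=\wt P$ and \eqref{c4} applies. \qed

\section{Repulsive potentials}\label{sec.d}

\subsection{Statement of the main result}

\begin{theorem}\label{thm.d1}
Let $V\geq0$ and assume {\rm(A)} and {\rm(B)}. Then \eqref{a2} holds.
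\end{theorem}

We replace $V$ by $sV$ and write $\calD_L(E;s)$ for the corresponding overlap. For small $s$ its asymptotics is given by \eqref{c4}. We show that $\log\calD_L(E;s)$ extends analytically to a fixed neighbourhood of $(0,1]$, where it is $O(\log L)$. Vitali's theorem then carries the asymptotics to $s=1$. Throughout this section $J=1$ and
$$
A=H_L-E,\qquad R(r)=(A-ir)^{-1},\qquad b_s(r)=1+sg_L(E+ir),\quad r\in\bbR .
$$

\subsection{A sector condition}

\begin{lemma}\label{lma.d2}
For each $\Lambda\geq1$ there are $a\in(0,1/2)$, $c>0$, a bounded convex open set $\calU\subset\bbC$ containing $(0,1]$, and sets $I_L\subset I\setminus\calB_L$ with the following properties. The measure of $(I\setminus\calB_L)\setminus I_L$ is at most $C/\Lambda+O(1/L)$, with $C$ independent of $\Lambda$. For $E\in I_L$ we have $M_L(E)\leq\Lambda$, the bound \eqref{b5} holds, and
\begin{equation}
\Re\bigl(e^{-i\pi a\sign r}\,b_s(r)\bigr)\geq c,\qquad r\neq0,\quad s\in\calU .
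\label{d1}
\end{equation}
\end{lemma}

\begin{proof}
Put $\sigma=1+1/\Lambda$, and let $\calB\subset(0,\infty)$ be the set $\calB_L$ for the potential $\sigma V$. Then $\calB\supset\calB_L$, and $\meas(I\cap\calB\setminus\calB_L)\leq C/\Lambda$ by Lemma~\ref{lma.b2}(ii). Let $I_L$ consist of those $E\in I\setminus\calB$ that satisfy $M_L(E)\leq\Lambda$, \eqref{b5} and
\begin{equation}
\meas\bigl((E-r,E+r)\setminus\calB\bigr)\geq r/\Lambda\quad\text{for all }0<r\leq1 .
\label{d2}
\end{equation}
Any compact set of points of $I\setminus\calB$ violating \eqref{d2} is covered by finitely many of the offending intervals, with multiplicity at most two. Its measure is therefore at most $(\meas I+2)/\Lambda$. This proves the claim about the measure.

For a unit vector $v$ let $m(z)=1/\sigma+\jap{g_L(z)v,v}$. Suppose that $m(\lambda)<0$ at a real $\lambda$ that is not an eigenvalue of $H_L$. Then $g_L(\lambda)$ has an eigenvalue $-1/s$ with $0<s<\sigma$, so $\lambda$ is an eigenvalue of $H_L+sV$. Eigenvalues are monotone in $s$, and hence $\lambda\in\calB$.

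Thus $\arg m$ is a harmonic function in the upper half-plane, with values in $[0,\pi]$, whose boundary values vanish almost everywhere outside $\calB$. For $E\in I_L$ the harmonic measure of $\bbR\setminus\calB$ at $E+ir$ is bounded from below. For $r\leq1$ this follows from \eqref{d2}, and for $r\geq1$ from $\calB\subset(0,\infty)$. So there is $\theta\in(0,\pi/2)$, depending only on $\Lambda$ and $I$, such that
$$
0\leq\arg m(E+ir)\leq\pi-2\theta,\qquad r>0 .
$$
Put $\pi a=\pi/2-\theta$ and $c=\frac12(1-1/\sigma)\cos\pi a$, and let
$$
\calU=\{s:\ 0<\abs s<2,\ \abs{\arg s}<\theta,\ \Re\bigl(e^{\pm i\pi a}(1-s/\sigma)\bigr)>c\}.
$$
We have $\jap{b_s(r)v,v}=(1-s/\sigma)+s\,m(E+ir)$. For $r>0$ and $s\in\calU$, multiply this by $e^{-i\pi a}$. The first term then has real part greater than $c$, and the second has non-negative real part. The case $r<0$ follows from $b_s(-r)=b_{\bar s}(r)^*$.
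\end{proof}

From now on $\Lambda$ is fixed, constants may depend on it, and $E\in I_L$. For $\abs p<1/2$ define $Y_p:L^2(L\Omega)\to L^2(\bbR;L^2(\bbR^d))$ and its reflection by
$$
(Y_pu)(r)=\abs r^p\,WR(r)\abs A^{-p}u,\qquad (\check Y_pu)(r)=(Y_pu)(-r).
$$

\begin{lemma}\label{lma.d3}
We have $\norm{Y_p}\leq C_p$ and $\norm{Y_pP}_2^2\leq C_p\log L$.
\end{lemma}

\begin{proof}
For all $\rho>0$ we have $\norm{W\mathbf 1_{[-\rho,\rho]}(A)}^2\leq C\rho$. This is Lemma~\ref{lma.b2}(iii) for $\rho\leq1$, and it is trivial for $\rho\geq1$. Write $u=\sum_{k\in\bbZ}u_k$, where $u_k$ is the spectral component on $2^k\leq\abs A<2^{k+1}$. For $\abs r=2^y$,
$$
\abs r^{1/2}\norm{(Y_pu_k)(r)}\leq C\,\frac{2^{(y-k)(p+1/2)}}{1+2^{y-k}}\norm{u_k}\leq C\,2^{-(1/2-\abs p)\abs{y-k}}\norm{u_k}.
$$
Young's inequality gives the first bound. Next,
$$
\norm{Y_pP}_2^2=C_p\sum_{\lambda_j<E}\frac{\norm{W\varphi_j}^2}{E-\lambda_j}.
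$$
By Lemma~\ref{lma.b2}(iii), each dyadic range of $E-\lambda_j$ contributes $O(1)$. By \eqref{b5}, there are $O(\log L)$ such ranges.
\end{proof}

\subsection{Complex coupling constants}
By \eqref{d1} and continuity, $\norm{b_s(r)^{-1}}\leq1/c$ for all $r\in\bbR$ and $s\in\calU$. Hence $A_s=A+sV$ has no spectrum on the imaginary axis, and
$$
R(r)-(A_s-ir)^{-1}=sR(r)V(A_s-ir)^{-1}=sR(r)Wb_s(r)^{-1}WR(r).
$$
Let $P_s$ be the Riesz projection of $A_s$ for the left half-plane. It is analytic in $\calU$ and tends to $P$ as $s\to0$, so it has rank $N$. For real $s\in(0,1]$ it is the projection $Q$ for the potential $sV$. Integrating along the imaginary axis, we get
\begin{equation}
P_s-P=\frac s{2\pi}\int_\bbR RWb_s^{-1}WR\,dr,\qquad
\dot P_s:=\frac{dP_s}{ds}=\frac1{2\pi}\int_\bbR RWb_s^{-2}WR\,dr .
\label{d3}
\end{equation}

\begin{lemma}\label{lma.d4}
For $s\in\calU$, the space $\Ran P_s$ is the graph of an operator $X_s$ from $\Ran P$ to $\Ran(1-P)$. This operator is analytic in $s$, and
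$$
\norm{\abs A^aX_s\abs A^{-a}P}_2^2\leq C\log L .
$$
\end{lemma}

\begin{proof}
Let $u\in\Ran P_s$, $u_-=Pu$ and $u_+=(1-P)u$. The function $f(z)=W(A_s-z)^{-1}u$ is rational, vanishes at infinity and has all its poles in $\Re z<0$. By the resolvent identity,
$$
b_s(r)f(ir)=WR(r)u_-+WR(r)u_+ .
$$
Take the inner product with $(ir)^{2a}f(ir)$ and integrate over $r$. The term with $u_+$ drops out. Indeed, $\jap{W(A-z)^{-1}u_+,(-\bar z)^{2a}f(-\bar z)}$ is analytic in $\Re z<0$, continuous up to the boundary and $O(\abs z^{2a-2})$, with $2a<1$. The complex conjugate of $(ir)^{2a}$ is $\abs r^{2a}e^{-i\pi a\sign r}$. So \eqref{d1} and the Cauchy--Schwarz inequality give
$$
\Bigl(\int_\bbR\abs r^{2a}\norm{f(ir)}^2dr\Bigr)^{1/2}\leq c^{-1}\norm{Y_a\abs A^au_-}.
$$
On the other hand, \eqref{d3} shows that
$$
u_+=(1-P)(P_s-P)u=\frac s{2\pi}(1-P)\int_\bbR R(r)Wf(ir)\,dr .
$$
Thus $\abs A^au_+$ is obtained by applying $\frac s{2\pi}(1-P)\check Y_{-a}^*$ to the function $\abs r^af(ir)$. By Lemma~\ref{lma.d3},
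$$
\norm{\abs A^au_+}\leq C\norm{Y_a\abs A^au_-}.
$$
In particular, $P$ is injective on $\Ran P_s$. The ranks are equal, so $\Ran P_s$ is a graph. It depends analytically on $s$ because $P_s$ does. Summing the square of the last inequality over an orthonormal basis of vectors $\abs A^au_-$ in $\Ran P$, we obtain $\norm{\abs A^aX_s\abs A^{-a}P}_2\leq C\norm{Y_aP}_2$.
\end{proof}

\begin{lemma}\label{lma.d5}
The function $\log\calD_L(E;s)$, $0<s\leq1$, extends to an analytic function in $\calU$ bounded by $C\log L$.
\end{lemma}

\begin{proof}
For $s\in[0,1]$ let $U_s:\bbC^N\to L^2(L\Omega)$ be the isometry given by a smooth orthonormal frame of real functions in $\Ran P_s$. Then $\calD_L(E;s)=(\det U_0^*U_s)^2$, which is non-zero by Lemma~\ref{lma.d4}. We have $\dot U_s=\dot P_sU_s+U_s(U_s^*\dot U_s)$. The real antisymmetric matrix $U_s^*\dot U_s$ has trace zero, and $U_s(U_0^*U_s)^{-1}U_0^*=P+X_sP$. Therefore
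$$
\frac12\frac d{ds}\log\calD_L(E;s)=\Tr(P\dot P_sP)+\Tr\bigl(X_sP\dot P_s(1-P)\bigr).
$$
The right side is analytic in $\calU$. By \eqref{d3},
\begin{align*}
2\pi P\dot P_sP&=(\check Y_0P)^*b_s^{-2}\,Y_0P,\\
2\pi\abs A^aP\dot P_s(1-P)\abs A^{-a}&=(\check Y_{-a}P)^*b_s^{-2}\,Y_a(1-P).
\end{align*}
By Lemma~\ref{lma.d3}, the first operator has trace norm $O(\log L)$, and the second has Hilbert--Schmidt norm $O((\log L)^{1/2})$. Together with Lemma~\ref{lma.d4}, this bounds both traces by $C\log L$. Finally, $\calU$ is bounded and convex, and $\calD_L(E;0)=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.d1}}
Let $S_s$, $\gamma_s$, $\zeta_s$ correspond to the potential $sV$, $0<s\leq1$. Conditions (A) and (B) hold for this potential too. By \eqref{d3} and Lemma~\ref{lma.d3}, $\norm{P_s-P}\leq Cs$ for $E\in I_L$. So there is $s_0>0$ such that \eqref{c4} applies to $sV$ on $I_L$ whenever $s\leq s_0$.

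Fix $\beta\in(0,\kappa)$. Every sequence of lengths has a subsequence along which, for almost all $E$, we have $g_L(E+iL^{-\beta})\to g(E+i0)$ and
\begin{equation}
\mathbf 1_{I_L}(E)\Bigl(\frac{\log\calD_L(E;s)}{\log L}+\kappa\gamma_s(E)\Bigr)\to0\quad\text{for all rational }s\in(0,s_0].
\label{d4}
\end{equation}
Fix such an $E$ that belongs to $I_L$ for infinitely many $L$ of the subsequence, and keep only these $L$.

We claim that $\zeta_s(E)$ is real analytic in $s\in(0,1]$. Put $b=1+sg(E+i0)$. Passing to the limit in \eqref{d1} gives $\Re(e^{-i\pi a}b)\geq c$, and also $\Im b\geq0$. Hence $\arg\jap{bv,v}\in[0,\pi/2+\pi a]$ for $v\neq0$. By \eqref{b2},
$$
S_s=1-2\pi is\,\calZ b^{-1}\calZ^*,\qquad b-b^*=2\pi is\,\calZ^*\calZ .
$$
Let $S_s\phi=e^{-2i\theta_j}\phi$ with $\phi\neq0$ and $0<\theta_j<\pi$. Then $v=b^{-1}\calZ^*\phi$ is non-zero and $b^*v=e^{-2i\theta_j}bv$. It follows that
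$$
\theta_j=\arg\jap{bv,v}\leq\pi/2+\pi a<\pi .
$$
So a single branch of the logarithm, analytic near the spectra of all the $S_s$, gives $\zeta_s=-(4\pi^2)^{-1}\Tr(\log S_s)^2$. Since $S_s-1$ is analytic in $s$ in the trace norm, the claim follows. For small $s$ we have $\norm{b-1}<1$, so all $\theta_j<\pi/2$ and $\zeta_s=\gamma_s$.

By Lemma~\ref{lma.d5}, \eqref{d4} and Vitali's theorem, $\log\calD_L(E;s)/\log L$ converges in $\calU$ to an analytic function. This function equals $-\kappa\zeta_s(E)$ for small rational $s>0$, and hence on all of $(0,1]$. Taking $s=1$, we conclude that \eqref{a2} holds on $I_L$. Since $\Lambda$ in Lemma~\ref{lma.d2} is arbitrary, it holds on $I\setminus\calB_L$. \qed

\section{Balls and boxes}\label{sec.e}

The following statement completes the proofs of Theorems~\ref{thm.a1} and \ref{thm.a2}.

\begin{theorem}\label{thm.e1}
Conditions {\rm(A)} and {\rm(B)} hold in cases {\rm(a), (b)} and {\rm(c)}, with the stated values of $\kappa$.
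\end{theorem}

\subsection{Condition (B)}
There are $O(L^d)$ eigenvalues below $\sup I$. This settles $d=1$, planar rectangles and case (c). If all $w_i^2/w_j^2$ are rational, the eigenvalues are integer multiples of $cL^{-2}$, so they take $O(L^2)$ values.

In a ball with $d\geq2$, choose eigenfunctions of the form $\abs x^{1-d/2}J_\nu(k\abs x)Y(x/\abs x)$, where $J_\nu$ is the Bessel function and $Y$ is a spherical harmonic. As $\nu\to\infty$, $\nu!\,(y/2)^{-\nu}J_\nu(y)\to1$ uniformly for bounded $y$. Suppose that $\supp V$ lies in $\abs x<\rho$. Comparing the norms of $\varphi_j$ over $\abs x<\rho$ and over $\abs x<2\rho$, we get $\norm{W\varphi_j}\leq C2^{-\nu}$ for $\lambda_j\leq\sup I$. So only $\nu\leq C\log L$ matter in (B). The zeros of $J_\nu$ are uniformly separated, and hence each $\nu$ gives $O(L)$ eigenvalues below $\sup I$.

\subsection{Condition (A) in case (a)}
Let $\chi(x)=\chi_0(x/L)$, where $\chi_0\in C_0^\infty(\Omega)$ equals one near the origin. For large $L$,
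$$
g_L(z)-g(z)=W(H_L-z)^{-1}[\Delta,\chi](-\Delta-z)^{-1}W .
$$
Let $\Re z$ lie in a compact subset of $(0,\infty)$, and let $\Im z\asymp L^{-\beta}$ with $\beta<1$. At distances of order $L$, the free Green function and its gradient are $O(e^{-cL^{1-\beta}})$. So the right side tends to zero in norm, and (A) follows from the continuity of $g$.

\subsection{Condition (A) for boxes}
Let $d\geq2$ and $r=cL^{-\beta}$, $0<\beta<\kappa$. By the continuity of $g$, it suffices to prove that
\begin{equation}
\int_{I'}\norm{g_L(E+ir)-g(E+ir)}^2dE\to0
\label{e1}
\end{equation}
for every compact interval $I'$. Put $\Xi(\tau)=W(e^{-\tau H_L}-e^{\tau\Delta})W$. The spectral theorem gives
\begin{equation}
g_L(z)-g(z)=\int_0^1e^{\tau z}\,\Xi(\tau)\,d\tau+ie^z\int_0^\infty e^{izt}\,\Xi(1+it)\,dt .
\label{e2}
\end{equation}
The kernel of $e^{-\tau H_L}$ is a product of heat kernels $k_\ell$ of intervals of lengths $\ell=w_jL$. Measuring $x$ and $y$ from the left end of the interval, we have
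\begin{align}
k_\ell(\tau;x,y)&=(4\pi\tau)^{-1/2}\sum_{m\in\bbZ}\bigl(e^{-(x-y+2m\ell)^2/(4\tau)}-e^{-(x+y+2m\ell)^2/(4\tau)}\bigr)\label{e3}\\
&=\frac1{2\ell}\sum_{n\in\bbZ}e^{-\tau\pi^2n^2/\ell^2}\bigl(e^{i\pi n(x-y)/\ell}-e^{i\pi n(x+y)/\ell}\bigr).\label{e4}
\end{align}
The support of $V$ is at distance at least $cL$ from the walls. By \eqref{e3}, $\norm{\Xi(\tau)}\to0$ for each $\tau\in(0,1]$. So the first term in \eqref{e2} tends to zero uniformly on $I'$, by bounded convergence. By Plancherel's theorem, the contribution of the second term to \eqref{e1} is at most
$$
C\int_0^\infty e^{-2rt}\norm{\Xi(1+it)}_2^2\,dt .
$$

Choose $\beta'$ with $\max\{1,\beta\}<\beta'<\kappa$. For $t\leq L^{1/2}$, \eqref{e3} gives $\norm{\Xi(1+it)}_2=O(e^{-cL})$. For $L^{1/2}\leq t\leq L$ it gives $\norm{\Xi(1+it)}_2^2\leq Ct^{-d}$. The square of the free kernel is $O(t^{-d})$ for all $t\geq1$. Since $d\geq2$, all these contributions tend to zero. So does that of $t\geq L^{\beta'}$, where the kernels are bounded by \eqref{e4} and the factor $e^{-2rt}$ decides. It remains to show that
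$$
\calJ_L:=\int_L^{L^{\beta'}}\prod_{j=1}^d\sup_{x,y}\abs{k_{w_jL}(1+it;x,y)}^2\,dt\to0 .
$$

Let $M\leq L\leq2M$ and put $t=L^2\tau$. Lemma~\ref{lma.A} gives
\begin{equation}
\calJ_L\leq CM^{2-d}\int_{1/(2M)}^{CM^{\beta'-2}}\prod_{j=1}^d\psi_M(\pi\tau/w_j^2)\,d\tau=:\calJ^*_M(w).
\label{e5}
\end{equation}
In case (b) we have $\beta'<2$. Since $\psi_M\leq M$, the product is at most $M^{d-2}\sum_j\psi_M(\pi\tau/w_j^2)^2$. By \eqref{A2}, $\calJ^*_M\leq CM^{\beta'-2}\log M\to0$.

In case (c) we average over the shape, as Sarnak \cite{Sa} did for the level statistics of flat tori. Let $w$ range over $[1/\rho,\rho]^d$; the constants in \eqref{e5} are uniform there. By \eqref{A2} and the Cauchy--Schwarz inequality,
$$
\int_{1/\rho}^\rho\psi_M(\pi\tau/w_j^2)\,dw_j\leq C(\log M)^{1/2},\qquad\tau\geq1/(2M).
$$
Hence $\int\calJ^*_M(w)\,dw\leq CM^{\beta'-d}(\log M)^{d/2}$. Since $\beta'<d$, this is summable over $M=2^k$. Thus $\calJ^*_{2^k}(w)\to0$ for almost all $w$, and then $\calJ_L\to0$ as $L\to\infty$ through all real values. Taking countably many $\rho\to\infty$ and $\beta'\to d$, we obtain a single null set. \qed

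\appendix
\section{Theta sums}

Bounds for theta sums in terms of short lattice vectors are a known device, see for example \cite{Go}. We prove the version used above. For $M\geq2$ and $\alpha>0$, let $1/\psi_M(\alpha)$ be the length of a shortest non-zero vector of the unimodular lattice
$$
\mathcal L=\bigl\{\bigl(h/M,\ M(\alpha h-m)\bigr):h,m\in\bbZ\bigr\}.
$$
Clearly $\psi_M\leq M$, and $\psi_M\geq1/2$ by Minkowski's theorem.

\begin{lemma}\label{lma.A}
Let $0<c_0<1/2$. There is $C=C(c_0)$ such that, for $c_0M\leq\ell\leq M/c_0$ and $t>0$,
\begin{equation}
\sup_{x,y}\abs{k_\ell(1+it;x,y)}^2\leq CM^{-1}\psi_M(\pi t/\ell^2),
\label{A1}
\end{equation}
and, for $\alpha_0\geq c_0/M$,
\begin{equation}
\int_{c_0/M}^{\alpha_0}\psi_M(\alpha)^2\,d\alpha\leq C\alpha_0\log M .
\label{A2}
\end{equation}
\end{lemma}

\begin{proof}
Put $\omega=\pi^2/\ell^2$, $\alpha=\pi t/\ell^2$ and $\vartheta=\sum_ne^{-(1+it)\omega n^2+iqn}$ with $q\in\bbR$. In the double sum for $\abs\vartheta^2$, write the indices as $n+h$ and $n$, and apply Poisson summation in $n$:
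\begin{align*}
\abs\vartheta^2&\leq\sum_he^{-\omega h^2/2}\Bigl\lvert\sum_ne^{-2\omega(n+h/2)^2-2it\omega hn}\Bigr\rvert\\
&\leq\frac\ell{\sqrt{2\pi}}\sum_{h,m}e^{-\omega h^2/2-\ell^2(\alpha h-m)^2/2}\leq CM\sum_{v\in\mathcal L}e^{-c\abs v^2}.
\end{align*}
The lattice lies on parallel lines at distance $\psi_M$ from each other, with spacing $1/\psi_M$ on each line. So the last sum is at most $C(1+\psi_M)(1+1/\psi_M)\leq C\psi_M$. Now \eqref{A1} follows from \eqref{e4}.

Let $c_0/M\leq\alpha\leq\alpha_0$, and suppose that a non-zero vector of $\mathcal L$ is shorter than $c_0$. Up to sign, it has $1\leq h\leq M$. It has $m\neq0$, since $M\alpha h\geq c_0$. As $\abs{\alpha h-m}<1/2$, we get $1\leq m\leq2\alpha_0h$. Therefore the integral in \eqref{A2} is at most
$$
\frac{\alpha_0}{c_0^2}+\sum_{1\leq h\leq M}\ \sum_{1\leq m\leq2\alpha_0h}\int_\bbR\frac{d\alpha}{h^2/M^2+M^2(\alpha h-m)^2}
\leq\frac{\alpha_0}{c_0^2}+\sum_{1\leq h\leq M}2\alpha_0h\,\frac\pi{h^2}.
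$$
This proves \eqref{A2}.
\end{proof}

\end{document}
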